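\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\D}{{\cal D}}
\newcommand{\B}{{\cal B}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{thh}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{deff}{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Polynomial bounds for pivoted Gaussian elimination
on smooth kernels on the real line}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

Consider the kernel $|x-y|^{-\alpha}$, $\alpha>0$, or $\log|x-y|$ on a product
of two disjoint closed intervals, or the Gaussian kernel on a product of any two
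bounded intervals. We prove that the Lebesgue constants produced by Gaussian
elimination with partial pivoting (empirical interpolation) are $O(n^3)$. The
classical bound is $2^n-1$. With complete pivoting (adaptive cross
approximation), the uniform error after $n$ steps exceeds the error of the best
approximation of rank $n$ by a factor of at most $O(n^7)$.

The same holds for a class of completely monotone kernels and for the matrices
obtained by sampling on quasi-uniform meshes, with constants independent of the
mesh size. For Hilbert matrices the constants are absolute.

\medskip
{\it Key Words:} cross approximation, empirical interpolation, pivoting,
Lebesgue constants, Leja points, Cauchy matrices.

{\it AMS classification:} 41A05, 65F55, 15B48

\section{Introduction}

Let $E,F\subset\R$ be compact sets, possibly finite, and let $K:E\times F\to\R$
be continuous. {\it Gaussian elimination} starts from $R_0=K$. At step $j$ it
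selects $(x_j,y_j)\in E\times F$ with $p_j:=R_j(x_j,y_j)\ne0$ and puts
\begin{equation}\label{elim}
R_{j+1}(x,y)=R_j(x,y)-\frac{R_j(x,y_j)R_j(x_j,y)}{p_j}.
\end{equation}
Thus $K-R_n$ has rank $n$, i.e., it is a sum of $n$ products of a function of
$x$ and a function of $y$. The pivoting is {\it partial} if $x_j$ maximizes
$|R_j(\cdot,y_j)|$ on $E$, the points $y_j$ being chosen in any way. It is
{\it complete} if $(x_j,y_j)$ maximizes $|R_j|$ on $E\times F$. Variants of this
procedure are known as adaptive cross approximation \cite{beb}, empirical
interpolation \cite{bmnp}, pivoted Cholesky factorization \cite{hps}, and the
$P$-greedy algorithm \cite{dsw}.

Let $L_{0,n},\dots,L_{n-1,n}$ be the basis of the span of
$K(\cdot,y_0),\dots,K(\cdot,y_{n-1})$ with $L_{k,n}(x_i)=\de_{ki}$. Then
$$
R_n(x,y)=K(x,y)-\sum_{k<n}L_{k,n}(x)K(x_k,y),
$$
and the norm of the corresponding interpolation operator is the {\it Lebesgue
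constant}
$$
\La_n=\max_{x\in E}\sum_{k<n}|L_{k,n}(x)|.
$$
It measures the amplification of errors in the data. It also controls the inverse
of the lower triangular factor, whose conditioning matters for accurate
computation of singular values \cite{dem}. Finally, it is the link between the
uniform error $\|R_n\|$ and
$$
\ve_n=\inf\{\|K-S\|:\ \mbox{rank}\,S\le n\}.
$$

Under partial pivoting $|L_{j,j+1}|\le1$, and
$L_{k,j+1}=L_{k,j}-L_{k,j}(x_j)L_{j,j+1}$ for $k<j$. Hence
\begin{equation}\label{exp}
\La_n\le2^n-1.
\end{equation}
This estimate \cite{beb,bmnp} is sharp in general \cite{mnpp}. It is the source of
the factors $2^n$ and $4^n$ in the error bounds of \cite{beb,hps,tt,ckm}. Pivots of
maximal volume would give $\|R_n\|\le(n+1)^2\ve_n$ \cite{gt}, but they are hard to
find. For the smooth kernels met in applications, the greedy pivots behave far
better than (\ref{exp}) suggests, and it is a long-standing problem to prove this;
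see \cite{mnpp,ckm} and the problem list \cite{sim}. The question is whether, for
these kernels, $\La_n$ and $\|R_n\|/\ve_n$ grow only polynomially. We answer it
affirmatively for the standard kernels in one variable.

The closest earlier results are as follows. Gilles \cite{gil} recently obtained
convergence rates for H\"older and analytic kernels by estimating the product of
the pivots. This avoids (\ref{exp}), but it replaces the $n$-th approximation
error by a geometric mean of the first $n$, which turns a rate $q^n$ into
$q^{n/2}$. For the Cauchy kernel, pivoting is a rational analogue of the Leja
construction \cite{bko}, and the $n$-th root asymptotics of such points go back to
Bagby \cite{bag}. If the columns are $1,x,x^2,\dots$, the $x_j$ are ordinary Leja
points. For these, Andrievskii and Nazarov \cite{an} proved a polynomial bound on
uniformly perfect subsets of $\R$, later improved by Pouchol \cite{pou}. Our
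proof is built on the idea of \cite{an}.

\section{Main results}

We consider $K(x,y)=u(x)v(y)\Phi(x,y)$, where $u,v$ are positive and continuous,
and $\Phi$ is of one of three types.
\begin{itemize}
\item[(A)] $E,F\subset(0,\infty)$ and $\Phi(x,y)=f(x+y)$, where
$$
f(r)=\int_0^\infty e^{-rs}\rho(s)\,ds<\infty,\qquad r>0.
$$
Here $\rho>0$, $s\rho(s)$ is nondecreasing, and $s^{-\nu}\rho(s)$ is nonincreasing
for some $\nu\ge0$. We put $t(x)=\log x$, $\la=\nu+1$, $n_0=0$.
\item[(B)] $E,F\subset(0,\infty)$ and $\Phi(x,y)=\log(x+y)$. We put
$t(x)=\log x$, $\la=2$, $n_0=\lfloor e/(2a_0)\rfloor$, where $a_0=\min(E\cup F)$.
\item[(C)] $E,F$ are arbitrary and $\Phi(x,y)=e^{xy}$. We put $t(x)=x$,
$\la=\max_{y\in F}|y|$, $n_0=0$.
\end{itemize}
For sets lying in disjoint intervals, a translation and a reflection turn $|x-y|$
into $x+y$. Type (A) covers $r^{-\alpha}$ and $e^{-cr}r^{-\alpha}$ for all
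$\alpha>0$, since $e^{-c(x+y)}$ can be absorbed in $uv$. It also covers the
Macdonald function of order zero, with $\rho(s)=(s^2+2s)^{-1/2}$. Type (C) covers,
after rescaling, Gaussian kernels of every width.

Let $D$ be the diameter of $t(E)$ and let
$$
\ga_n=\min_{n_0\le i<j<n}\tanh\frac{|t(x_i)-t(x_j)|}{2},
$$
with $\ga_n=1$ if there are no such pairs. For types (A) and (B), the quantity under
the minimum is the relative gap $|x_i-x_j|/(x_i+x_j)$.

\begin{thh}\label{th1}
For every kernel of type {\rm (A), (B)} or {\rm (C)}, partial pivoting gives
$$
\La_n\le 5\cdot2^{n_0}e^{(7\la+3)D}\,\frac{n}{\ga_n}.
$$
\end{thh}

The constant does not depend on $u$, $v$, or the order of the columns. To remove
$\ga_n$, we need some regularity of $E$.

\begin{deff}
A compact set $E_0\subset\R$ is {\it $\beta$-regular} if the Green function $g$ of
its complement with pole at infinity satisfies
$g(z)\le C_0\,{\rm dist}(z,E_0)^\beta$. A compact set $E\subset E_0$ is a
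{\it $\theta$-mesh} in $E_0$ if, for some $\eta\ge0$, every point of $E_0$ lies
within $\eta$ of $E$ and distinct points of $E$ are at least $\theta\eta$ apart.
\end{deff}

The choice $\eta=0$ allows $E=E_0$. A finite union of nondegenerate intervals is
$1/2$-regular, and every uniformly perfect set is $\beta$-regular for some
$\beta>0$ \cite[pp.~562--563]{ct}.

\begin{thh}\label{th2}
Let $K$ be of type {\rm (A), (B)} or {\rm (C)} on $E_0\times F_0$, where $E_0,F_0$
are $\beta$-regular. Let $E,F$ be $\theta$-meshes in $E_0,F_0$, $\theta>0$. Then,
on $E\times F$ and for $n\ge1$, partial pivoting gives
$$
\La_n\le Cn^{1+1/\beta},
$$
and complete pivoting gives
$$
\|R_n\|\le Cn^{3+2/\beta}\ve_n.
$$
The constant $C$ depends only on $K,E_0,F_0,\beta$ and $\theta$.
\end{thh}

On intervals the two factors are $n^3$ and $n^7$. In particular, complete pivoting
attains the optimal exponential rate. For positive definite Cauchy kernels, the
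dependence on $D$ disappears as well.

\begin{thh}\label{th3}
Let $K(x,y)=u(x)u(y)/(x+y)$, $E=F\subset(0,\infty)$, and let $x_j=y_j$ maximize
$R_j(x,x)$.
\begin{itemize}
\item[\rm(i)] For all $k<n$ and $x\in E$, we have $|L_{k,n}(x)|\le4/\ga_n$.
\item[\rm(ii)] If $K$ is the Hilbert matrix of any size, or if $u=1$ and $E=[a,b]$
with $b\ge2a$, then $\La_n\le Cn^3$ and $\|R_n\|\le Cn^7\ve_n$ with an absolute
constant $C$.
\item[\rm(iii)] For each $n\ge2$, there are $E$, $u$ and an admissible choice of
pivots with $\ga_n\ge2^{-n-1}$ and $\La_n\ge\frac25(3/2)^n$.
\end{itemize}
\end{thh}

Part (iii) shows that some power of $1/\ga_n$ is unavoidable in (i) and in
Theorem~\ref{th1}. We do not claim that our exponents are optimal. The pivot search
is assumed to be exact, and the method does not cover $x,y\in\R^d$ with $d\ge2$.

\section{The idea of the proof}

Write $K[X;Y]$ for the determinant with rows indexed by the list $X$ and columns by
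the list $Y$. Then
\begin{equation}\label{schur}
R_j(x,y)=\frac{K[x,x_0,\dots,x_{j-1};\,y,y_0,\dots,y_{j-1}]}
{K[x_0,\dots,x_{j-1};\,y_0,\dots,y_{j-1}]}.
\end{equation}
By Cramer's rule, $L_{k,n}(x)$ is a constant multiple of the determinant in which
the row $x_k$ is replaced by $x$.

Andrievskii and Nazarov estimate a Lagrange polynomial by going through the Leja
sequence backwards. At step $j$ the point of evaluation may be moved to $x_j$,
because the $j$-th product is largest there. They keep two reference points, one on
each side of $x_k$, and average over them with the weights whose barycenter is
$x_k$. The nodes outside the interval between the reference points are then
harmless, by concavity of the logarithm.

Two things prevent us from using this directly. First, our determinants do not
factor. The following {\it Comparison Lemma} says that they do so up to a function
whose smoothness does not depend on the order. Put $q_i(x)=x+y_i$ for types (A), (B),
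and $q_i=1$ for type (C).

\begin{lem}\label{comp}
Let $N>n_0$, and let $x_1,\dots,x_{N-1}\in E$ and $y_0,\dots,y_{N-1}\in F$ be two
lists of distinct points. Then
$$
K[x,x_1,\dots,x_{N-1};\,y_0,\dots,y_{N-1}]
=\pm u(x)h(x)\prod_{i=1}^{N-1}\frac{x-x_i}{q_i(x)},\qquad x\in E,
$$
where $h>0$ and $\log h$ is a $\la$-Lipschitz function of $t(x)$. Moreover, all
determinants $K[X;Y]$ of order $N$ with increasing $X$ and $Y$ have the same sign.
\end{lem}

Second, every step brings a new pole $-y_j$, and $-\log(x+y_j)$ is convex rather
than concave. This is repaired by averaging in the variable $t=\log x$. With
$t_j=\log x_j$ and $\tau_j=\log y_j$,
\begin{equation}\label{hyp}
\log\frac{|x-x_j|}{x+y_j}
=\log\sinh\frac{|t-t_j|}{2}-\log\cosh\frac{t-\tau_j}{2}+\frac{t_j-\tau_j}{2},
\end{equation}
and now the term coming from the pole is concave. The function $h$ changes from step
to step, so each move of a reference point has a price proportional to its length.
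We shall see that the average total length of the moves is bounded.

The gaps between the pivots are controlled by a rational version of the
{\it Separation Lemma} of \cite{an}.

\begin{lem}\label{sep}
Let $E_0$ be $\beta$-regular. Suppose that distinct points of a closed set
$E\subset\R$ are at least $\theta\eta$ apart and that every point of $E_0$ lies
within $\eta$ of $E\cap E_0$. Let $x_0,\dots,x_j\in E$ be distinct, $j<n$,
$x_j\in E_0$, and put $r(z)=\prod_{i<j}(z-x_i)/q_i(z)$. Here either all $q_i=1$, or
$E_0\subset(0,\infty)$ and $q_i(z)=z+y_i$ with $y_i>0$. If
$$
|r(x_j)|\ge\tau\max_{E\cap E_0}|r|,\qquad \tau>0,
$$
then $|x_j-x_i|\ge cn^{-1/\beta}$ for $i<j$, where $c=c(E_0,\beta,\theta,\tau)>0$.
\end{lem}

The switching argument is contained in the {\it Key Lemma}. Put
$$
\si_0(s)=\log\tanh(s/2),\qquad s>0.
$$

\begin{lem}\label{key}
Let $S\subset\R$ have diameter at most $D$, let $w:S\to(0,\infty)$, and let
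$t_0,\dots,t_{n-1}\in S$ be distinct. Let
$$
g_j(t)=\si(|t-t_j|)+c_j(t),\qquad U_j=\log w+\sum_{i<j}g_i,
$$
where $\si$ is concave on $(0,\infty)$, the $c_j$ are concave on $\R$, the functions
$\si-\si_0$ and $c_j$ are $\kappa$-Lipschitz, and $g_j(t)=O(\log|t|)$ as
$|t|\to\infty$. Fix $k<n$ and $0<\ga\le1$. Suppose that
$\tanh(|t_j-t_k|/2)\ge\ga$ for $k<j<n$ and that
\begin{equation}\label{greedy}
U_j(t)\le U_j(t_j)+\la|t-t_j|,\qquad t\in S,\quad k\le j<n.
\end{equation}
Then $V=\log w+\sum_{i<n,\,i\ne k}g_i$ satisfies
$$
V(t)-V(t_k)\le\log\frac4\ga+6(\la+\kappa)D,\qquad t\in S.
$$
\end{lem}

\section{Proofs of the theorems}

{\bf Theorem \ref{th1}.} Regard $w=u$ and $g_j=\log(|x-x_j|/q_j(x))$ as functions of
$t=t(x)$. They have the form required in Lemma~\ref{key} with $\kappa=1/2$. Indeed,
use (\ref{hyp}) for types (A), (B), take $\si(s)=\log s$ and $c_j=0$ for type (C),
and see Elementary Inequality~2 in the Appendix.

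For $j\ge n_0$, apply Lemma~\ref{comp} to (\ref{schur}), with $y_j$ in the role of
$y_0$. We get $|R_j(x,y_j)|=e^{U_j(t)}h_j(x)$, where $\log h_j$ is $\la$-Lipschitz in
$t$. So partial pivoting implies (\ref{greedy}). For $n_0\le k<n$, the same lemma
with $y_k$ in the role of $y_0$ gives
$$
|L_{k,n}(x)|=e^{V(t)-V(t_k)}\frac{h(x)}{h(x_k)}\le\frac{4}{\ga_n}e^{(7\la+3)D}.
$$
If $k<n_0<n$, a comparison of the values at the nodes shows that
$$
L_{k,n}=L_{k,n_0}-\sum_{n_0\le i<n}L_{k,n_0}(x_i)L_{i,n}.
$$
Together with (\ref{exp}), this yields
$\La_n\le2^{n_0}(1+4ne^{(7\la+3)D}/\ga_n)$. For $n\le n_0$, (\ref{exp}) alone
suffices. \qed

\medskip\noindent
{\bf Theorem \ref{th2}.} The parameters $\la,D,n_0$ are bounded in terms of
$K,E_0,F_0$. For $j\ge n_0$ we have $|R_j(\cdot,y_j)|=uh_j|r|$, so Lemma~\ref{sep}
applies with $\tau=e^{-\la D}\min u/\max u$. Hence $\ga_n\ge cn^{-1/\beta}$, and the
first assertion follows from Theorem~\ref{th1}.

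Let the pivoting be complete, so that $\|R_j\|=|p_j|$. We may assume $R_n\ne0$. The
Lebesgue constants $\La_j^*$ of the transposed kernel obey the same bound as $\La_j$.

Clearly $|p_{j+1}|\le2|p_j|$. For $j\ge n_0$, by (\ref{schur}) and the last statement
of Lemma~\ref{comp}, the sign of $R_j(x,y)$ is a function of $x$ times a function of
$y$. The two terms in (\ref{elim}) then cannot have opposite signs, and so
$|p_{j+1}|\le|p_j|$. Thus $|p_n|\le2^{n_0}|p_j|$ for all $j\le n$.

Write $A=(K(x_i,y_j))_{i,j=0}^n$ as $L\,{\rm diag}(p_j)\,U$ with unit triangular $L$
and $U$. The $j$-th row of $L^{-1}$ is
$$
(-L_{0,j}(x_j),\dots,-L_{j-1,j}(x_j),1,0,\dots,0),
$$
so its $\ell^1$-norm is at most $1+\La_j$, where $\La_0=0$. The same holds for the
columns of $U^{-1}$, with $\La^*_j$. Therefore the sum $\Sigma$ of the moduli of the
entries of $A^{-1}$ satisfies
$$
\Sigma\le\sum_{j=0}^n\frac{(1+\La_j)(1+\La_j^*)}{|p_j|}.
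$$
If $S$ has rank at most $n$, let $Z=((K-S)(x_i,y_j))_{i,j=0}^n$. The matrix $A-Z$ is
singular, so $z=A^{-1}Zz$ for some $z\ne0$. Taking $\ell^1$-norms gives
$1\le\Sigma\|K-S\|$. Consequently,
\begin{equation}\label{quasi}
\|R_n\|\le2^{n_0}\ve_n\sum_{j=0}^n(1+\La_j)(1+\La_j^*),
\end{equation}
which proves the second assertion. \qed

\medskip\noindent
{\bf Theorem \ref{th3}.} With $r_j(x)=\prod_{i<j}(x-x_i)/(x+x_i)$, induction gives
$$
R_j(x,y)=\frac{u(x)r_j(x)\,u(y)r_j(y)}{x+y}.
$$
Since $x+y\ge2\sqrt{xy}$, the pivoting is complete. The point $x_j$ maximizes
$w|r_j|$, where $w=u/\sqrt x$. Thus Lemma~\ref{key} applies in the variable
$t=\log x$ with $\si=\si_0$, $c_j=0$ and $\la=\kappa=0$. By Cauchy's determinant
formula,
\begin{equation}\label{lag}
|L_{k,n}(x)|=\frac{e^{V(t)-V(t_k)}}{\cosh((t-t_k)/2)},
\end{equation}
and (i) follows.

For (ii), the Hilbert matrix corresponds to $u=1$ and
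$E=\{1/2,3/2,\dots,N-1/2\}$. Divide all points by $x_j$ and apply Lemma~\ref{sep}
with $E_0=[1/2,1]$, $\eta=1/x_j$ and $\theta=\tau=1$. If $E=[a,b]$, choose an interval
$[a',2a']\subset E$ containing $x_j$, divide by $2a'$, and use $\eta=0$ and
$\tau=2^{-1/2}$. In both cases $|x_j-x_i|\ge cx_j/n^2$ with an absolute $c$. So
$\ga_n\ge c'/n^2$, and it remains to use (i) and (\ref{quasi}).

For (iii), we attach weights to the alternating geometric sequence from
\cite[Section 3]{an}. Let $t_0=0$, $t_i=(-2)^{i-n}$ for $1\le i\le n$, and
$E=\{e^{t_i}\}$. Then $\ga_n=\tanh2^{-n}\ge2^{-n-1}$. Put
$$
d_{ij}=\tanh\frac{|t_i-t_j|}2,\qquad M_j=\prod_{i<j}d_{i+1,i},\qquad
w(t_j)=M_j\Big/\prod_{i<j}d_{ji}.
$$
As $|t_{i+1}-t_i|\le|t_m-t_i|$ for $m>i$, we have, for $m\ge j$,
$$
w(t_m)\prod_{i<j}d_{mi}=M_j\prod_{j\le i<m}\frac{d_{i+1,i}}{d_{mi}}\le M_j,
$$
with equality for $m=j$. So the pivots $x_j=e^{t_j}$ are admissible. By (\ref{lag})
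and $z-z^3/3\le\tanh z\le z$ for $z\ge0$,
$$
|L_{0,n}(e^{t_n})|=\frac1{\cosh\frac12}\prod_{i=2}^n\frac{d_{i,i-1}}{d_{i0}}
\ge\frac{(3/2)^{n-1}}{\cosh\frac12}\prod_{i=2}^n\Big(1-\frac{3t_i^2}{16}\Big)
\ge\frac25\Big(\frac32\Big)^n,
$$
because $\sum t_i^2\le4/3$. \qed

\section{Proof of the Comparison Lemma}

We may assume $u=v=1$. Write $x_0=x$, $X=(x_0,\dots,x_{N-1})$ and
$Y=(y_0,\dots,y_{N-1})$. We use the same letters for the corresponding diagonal
matrices, and $\Delta(X)$ for the Vandermonde product. The
Harish-Chandra--Itzykson--Zuber formula \cite{hc,iz} states that
\begin{equation}\label{hciz}
\det(e^{x_iy_j})=C_N\Delta(X)\Delta(Y)\int_{U(N)}e^{{\rm tr}\,XUYU^*}dU,
\end{equation}
where $C_N>0$ and $dU$ is the Haar measure.

\medskip\noindent
{\bf Type (C).} The derivative of ${\rm tr}\,XUYU^*$ with respect to $x_0$ is
$(UYU^*)_{00}$, a convex combination of the $y_j$. So the logarithm of the integral in
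(\ref{hciz}) is $\la$-Lipschitz in $x$. Both statements follow.

\medskip\noindent
{\bf Type (A).} On the cone $W=\{0<s_0<\dots<s_{N-1}\}$, put
$e_X(s)=|\det(e^{-x_is_l})|$. By (\ref{hciz}), the sign of this determinant on $W$
depends only on the ordering of $X$. Let $\D_\rho=\det(f(x_i+y_j))$. The continuous
Cauchy--Binet formula gives
\begin{equation}\label{cb}
|\D_\rho|=\int_We_X(s)e_Y(s)\prod_l\rho(s_l)\,ds,
\end{equation}
and shows that $\D_\rho>0$ for increasing $X$ and $Y$. The density $\rho=1$ gives
Cauchy's determinant
$$
\D_1={\rm const}\cdot\prod_{i\ge1}(x-x_i)\Big/\prod_{j\ge0}(x+y_j).
$$
The ratio $H_\rho(x)=\D_\rho/\D_1$ is analytic for $x>0$ and positive away from
$x_1,\dots,x_{N-1}$. We claim that, away from these points,
\begin{equation}\label{slope}
-\nu\le\frac{d\log H_\rho}{d\log x}\le1.
\end{equation}
This prevents $H_\rho$ from vanishing at the $x_i$, and the lemma follows with
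$h={\rm const}\cdot H_\rho/(x+y_0)$.

{\it Step 1: $\rho(s)=s^{\alpha-1}$, $\alpha>0$.} Let $A$ be the $N\times N$ matrix
with independent centered complex Gaussian entries, $\E|A_{ij}|^2=1/(x_i+y_j)$. Its
density is proportional to $\exp(-{\rm tr}\,XAA^*-{\rm tr}\,YA^*A)$. In the
coordinates $A=U\,{\rm diag}(\sqrt{s_l})\,U'$, Lebesgue measure is a multiple of
$\Delta(s)^2ds\,dU\,dU'$. Applying (\ref{hciz}) twice, we find that the eigenvalues of
$AA^*$ have density proportional to $e_Xe_Y$ on $W$. This is the generalized Wishart
ensemble of Borodin and P\'ech\'e \cite{bp}. By (\ref{cb}),
$$
H_\rho(x)=\E|\det A|^{2\alpha-2}.
$$
(For $\alpha=2$, this is Borchardt's identity.)

Only the top row of $A$ depends on $x$. Conditionally on the other rows, $\det A$ is a
complex Gaussian variable with variance $Q(x)=\sum_j|C_j|^2/(x+y_j)$. Here the $C_j$
are the cofactors of the top row, and $Q>0$ almost surely. Hence
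$$
H_\rho(x)=\Gamma(\alpha)\,\E\,Q(x)^{\alpha-1}.
$$
For $x<x'$ we have $(x/x')Q(x)\le Q(x')\le Q(x)$. Therefore
$d\log H_\rho/d\log x$ lies between $0$ and $1-\alpha$.

{\it Step 2: if $\rho_2/\rho_1$ is nondecreasing, then $\D_{\rho_2}/\D_{\rho_1}$ is
nonincreasing in $x$ on every interval free of $x_1,\dots,x_{N-1}$.} We use the four
functions theorem \cite[Theorem 2.1]{kr}: if nonnegative measurable functions on
$\R^N$ satisfy
$$
f_1(s)f_2(s')\le f_3(s\vee s')f_4(s\wedge s')
$$
for all $s,s'$, then $\int f_1\int f_2\le\int f_3\int f_4$. Here $\vee$ and $\wedge$
are the coordinatewise maximum and minimum.

Let $x<x'$ lie in one such interval, and let $X'$ be $X$ with $x$ replaced by $x'$.
On $W$, put
$$
\mu=e_Xe_Y\prod_l\rho_1(s_l),\qquad \varphi=\frac{e_{X'}}{e_X},\qquad
\psi=\prod_l\frac{\rho_2(s_l)}{\rho_1(s_l)}.
$$
The cone $W$ is convex and closed under $\vee$ and $\wedge$. The function $\psi$ is
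nondecreasing in each coordinate. By Elementary Inequality~1, $\varphi$ is
nonincreasing in each coordinate and
$\mu(s)\mu(s')\le\mu(s\vee s')\mu(s\wedge s')$. So the theorem applies to
$f_1=\mu\varphi\psi$, $f_2=\mu$, $f_3=\mu\psi$ and $f_4=\mu\varphi$, extended by zero.
It gives
$$
|\D_{\rho_2}(x')\D_{\rho_1}(x)|\le|\D_{\rho_2}(x)\D_{\rho_1}(x')|,
$$
as required.

{\it Step 3.} For $0<\ve<1$, each ratio of consecutive terms in the list
$s^{\ve-1}$, $s^\ve\rho(s)$, $s^{\nu+\ve}$ (the later over the earlier) is
nondecreasing. By Steps 1 and 2, the slope of $\log H_{s^\ve\rho}$ as a function of
$\log x$ lies between $-\nu-\ve$ and $1-\ve$. Letting $\ve\to0$ in the corresponding
inequalities for increments, we obtain (\ref{slope}).

\medskip\noindent
{\bf Type (B).} The densities $\rho_L(s)=(1-\exp(-e^Ls))/s$ are of type (A) with
$\nu=0$. Their Laplace transforms are
$$
\log(1+e^L/r)=L-\log r+O(e^{-L}),\qquad L\to\infty.
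$$
The determinant $\det(L-\log(x_i+y_j))$ is an affine function of $L$, and it differs
from $\D_{\rho_L}$ by $o(1)$. For distinct nodes, (\ref{cb}) shows that
$|\D_{\rho_L}|\to\infty$, since $\rho_L\uparrow1/s$ and $e_Xe_Y$ does not vanish at
$s_0=0$. Hence we can write
$$
\det(L-\log(x_i+y_j))=\B\,(L-c),\qquad \B\ne0,\quad c=c(X,Y).
$$
The determinant we need is $(-1)^{N+1}\B c$. The function
$\B/\D_1=\lim H_{\rho_L}/L$ is positive and inherits (\ref{slope}) with $\nu=0$. It is
thus enough to prove that
\begin{equation}\label{c}
0\le x\frac{\partial c}{\partial x}\le1,\qquad c\ge\log(2a_0N).
\end{equation}
Indeed, then $c\ge1$ for $N>n_0$, and $h={\rm const}\cdot c\B/((x+y_0)\D_1)$ has the
required property with $\la=2$.

The ratio $\rho_L/\rho_{2L}$ is nondecreasing, because $z/(e^z-1)$ is decreasing. By
Step 2,
$$
\frac{\D_{\rho_L}}{\D_{\rho_{2L}}}=\frac12-\frac{c+o(1)}{4L}
$$
is nonincreasing in $x$. So $c$ is nondecreasing in $x$ and, by symmetry, in each of
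its $2N$ arguments, as long as no two nodes of the same list meet. Also,
$c(\xi X,\xi Y)=c(X,Y)+\log\xi$ for $\xi>0$. Differentiating in $\xi$, we see that the
nonnegative numbers $x_i\partial c/\partial x_i$ and $y_j\partial c/\partial y_j$ add
up to $1$. This is the first part of (\ref{c}).

For the second part, move the nodes of each list, starting with the smallest, to
positions just below $a_0$, keeping their order. This does not increase $c$. By
scaling, it remains to find the limit of $c$ as all nodes tend to $1/2$. After division
by $\Delta(X)\Delta(Y)$, the determinant $\det(L-\log(x_i+y_j))$ tends to a fixed
nonzero multiple of $\det(\mu_{i+j})_{i,j=0}^{N-1}$, where $\mu_0=L$ and
$\mu_k=(k-1)!$ for $k\ge1$. The coefficient of $L$ here is a positive Gram determinant,
so $c$ tends to the unique root in $L$.

Let $P(s)=\sum_k\pi_ks^k$, $\pi_k=(-1)^k\binom{N-1}{k}/k!$, be the Laguerre polynomial
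of degree $N-1$. For $1\le i<N$,
$$
\sum_k\mu_{i+k}\pi_k=\int_0^\infty P(s)s^{i-1}e^{-s}ds=0,
\qquad\mbox{while}\qquad \sum_k\mu_k\pi_k=L-\sum_{k=1}^{N-1}\frac1k.
$$
So the root equals $\sum_{k=1}^{N-1}1/k\ge\log N$. This proves (\ref{c}) and the
lemma. \qed

\section{Proof of the Separation Lemma}

Let $[a,b]$ be the convex hull of $E_0$. Put $d=a/2$, $c_0=a/b$ in the rational case,
and $d=c_0=1$ in the polynomial case. Let $\Omega$ be the complex $d$-neighborhood of
$[a,b]$. Whatever $y_i>0$ may be, $|q_i(a)/q_i(z)|$ is at most $2$ on
$\overline\Omega$ and at least $c_0$ on $E_0$.

Let $M=\max_{E_0}|r|$. The Bernstein--Walsh inequality for the numerator of $r$ gives
$$
\log(|r(z)|/M)\le ng(z)+n\log(2/c_0),\qquad z\in\overline\Omega.
$$
Since $g$ has a positive minimum on $\partial\Omega$, we get $\log(|r|/M)\le C_1ng$
there, with $C_1=C_1(E_0)$. The same inequality holds on $E_0$. By the maximum
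principle it holds throughout $\Omega$.

Take $\de=(d/2)n^{-1/\beta}$. Then $|r|\le C_2M$ within $2\de$ of $E_0$, where
$C_2=\exp(C_0C_1d^\beta)$. By Cauchy's estimate, $|r'|\le C_2M/\de$ within $\de$ of
$E_0$.

If $\eta\ge\de/(2C_2)$, the conclusion follows from $|x_j-x_i|\ge\theta\eta$.
Otherwise $\max_{E\cap E_0}|r|\ge M/2$, and hence $|r(x_j)|\ge\tau M/2$. As
$r(x_i)=0$, either $|x_j-x_i|>\de$ or $|x_j-x_i|\ge\tau\de/(2C_2)$. \qed

\section{Proof of the Key Lemma}

After a translation and a reflection, we may assume that $t_k=0$ and $t>0$. We may also
assume that $t$ is not one of the $t_j$, since otherwise $V(t)=-\infty$.

To have a reference point on the left from the start, adjoin to $S$ a distant point
$-A$ with $\log w(-A)=-\sqrt A$. Then $U_j(-A)=-\sqrt A+O(\log A)$, so (\ref{greedy})
holds at $-A$ for large $A$. At the end we let $A\to\infty$.

For $k<j\le n$, let $-a_j$ be the largest negative and $b_j$ the smallest positive
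number among $-A,t,t_j,\dots,t_{n-1}$. Put
$$
\av\phi_j=\frac{b_j\phi(-a_j)+a_j\phi(b_j)}{a_j+b_j},\qquad
m_j=\frac{a_jb_j}{a_j+b_j}.
$$
This is the average with respect to a probability measure with barycenter $0$ and first
absolute moment $2m_j$. (Successive measures are related as in the Chacon--Walsh
construction \cite{cw}.) For $k<j<n$, define $G_j\ge0$ by
$$
\av{|\cdot-t_j|}_{j+1}=|t_j|+2G_j.
$$
We claim that
\begin{equation}\label{facts}
\av{U_j}_{j+1}\le\av{U_j}_j+2\la G_j,\qquad
\frac{m_{j+1}}{m_j}=\frac{|t_j|+G_j}{|t_j|},\qquad
\sum_{k<j<n}G_j\le2D.
\end{equation}

Write $a=a_{j+1}$, $b=b_{j+1}$. If $t_j\notin(-a,b)$, the measure does not change and
$G_j=0$. If $0<t_j<b$, then $a_j=a$, $b_j=t_j$, and
$$
G_j=\frac{a(b-t_j)}{a+b},\qquad
\frac{m_{j+1}}{m_j}=\frac{b(a+t_j)}{t_j(a+b)}=1+\frac{G_j}{t_j}.
$$
The $j$-th measure is obtained from the $(j+1)$-st by moving the mass $a/(a+b)$ from
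$b$ to $t_j$ and the mass $G_j/(a+t_j)$ from $-a$ to $t_j$. In each move, mass times
distance equals $G_j$. So (\ref{greedy}) gives the first inequality in (\ref{facts}).
The case $-a<t_j<0$ is symmetric.

As for the sum, $G_j$ never exceeds the distance by which an endpoint moves. Apart from
the move away from $-A$, these distances add up to at most $D$. That one move, if it
occurs, has $G_j\le ab/(a+b)\le t\le D$. This proves (\ref{facts}).

Next we estimate the factor added at step $j$. Jensen's inequality for $c_j$ and for
$\si$, followed by concavity of $\si$, gives
\begin{align*}
\av{g_j}_{j+1}-g_j(0)&\le\si(|t_j|+2G_j)-\si(|t_j|)\\
&\le2\big[\si(|t_j|+G_j)-\si(|t_j|)\big]\\
&\le2\big[\si_0(|t_j|+G_j)-\si_0(|t_j|)\big]+2\kappa G_j\\
&\le2\big[\si_0(m_{j+1})-\si_0(m_j)\big]+2\kappa G_j.
\end{align*}
The last line uses the identity in (\ref{facts}), the bound $m_j\le|t_j|$, and
Elementary Inequality~2. Since $U_{j+1}=U_j+g_j$, we obtain
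$$
\av{U_{j+1}}_{j+1}\le\av{U_j}_j+g_j(0)
+2\big[\si_0(m_{j+1})-\si_0(m_j)\big]+2(\la+\kappa)G_j.
$$
Put $m=m_{k+1}$, so that $m\le m_n<t$. Condition (\ref{greedy}) for $j=k$ and Jensen's
inequality give
$$
\av{U_{k+1}}_{k+1}\le U_k(0)+2\la m+\si(2m)+c_k(0).
$$
Adding these inequalities, we arrive at
$$
\av{U_n}_n\le V(0)+2\si_0(t)-2\si_0(m)+\si(2m)+c_k(0)+2\la t+4(\la+\kappa)D.
$$

As $A\to\infty$, the left-hand side tends to $U_n(t)=V(t)+\si(t)+c_k(t)$. Moreover,
$c_k(0)-c_k(t)\le\kappa t$ and, since $|2m-t|\le t$,
$$
\si(2m)-\si(t)\le\si_0(2m)-\si_0(t)+\kappa t\le\log2+\si_0(m)-\si_0(t)+\kappa t.
$$
Therefore
$$
V(t)-V(0)\le\log\frac{2\tanh(t/2)}{\tanh(m/2)}+6(\la+\kappa)D+o(1).
$$
Finally, $2m\ge\ell:=\min(a_{k+1},b_{k+1})$, so $\tanh(m/2)\ge\frac12\tanh(\ell/2)$.
For large $A$, either $\ell=t$, or $\ell=|t_j|$ for some $j>k$. In both cases
$\tanh(t/2)/\tanh(m/2)\le2/\ga$, and the lemma follows. \qed

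\section{Appendix: Elementary inequalities}

{\bf Elementary Inequality 1.} If the entries of $X$ are distinct, then on $W$
$$
\frac{\partial^2\log e_X}{\partial s_l\,\partial s_m}\ge0\quad(l\ne m),\qquad
\frac{\partial^2\log e_X}{\partial x_0\,\partial s_l}\le0.
$$
Consequently, $e_X(s)e_X(s')\le e_X(s\vee s')e_X(s\wedge s')$ for $s,s'\in W$.

These are standard facts of total positivity. By (\ref{hciz}), a minor of order $N$ of
$e^{-xs}$ with increasing rows and columns has sign $\epsilon_N=(-1)^{N(N-1)/2}$.

Let $[\xi,\zeta]$ be the determinant with increasing rows whose first two columns
correspond to $\xi,\zeta$, followed by the $s_i$, $i\ne l,m$, in increasing order. Take
$\xi<\xi'$ near $s_l$ and $\zeta<\zeta'$ near $s_m$. Pl\"ucker's relation reads
$$
[\xi,\zeta][\xi',\zeta']-[\xi,\zeta'][\xi',\zeta]=[\xi,\xi'][\zeta,\zeta'].
$$
The four brackets on the left have a common sign. Both brackets on the right have sign
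$\epsilon_N$, because moving an adjacent pair of columns is an even permutation. This
proves the first inequality.

For the second, let $M$ be the increasingly ordered submatrix without the row $x_0$ and
the column $s_l$. Let $\{x,\xi\}$ be the determinant of $M$ bordered by the row $x$ and
the column $\xi$. Take $x<x'$ near $x_0$ and $\xi<\xi'$ near $s_l$. By Sylvester's
identity,
$$
\{x,\xi\}\{x',\xi'\}-\{x,\xi'\}\{x',\xi\}
$$
equals $\det M$ times the determinant of $M$ bordered by $x,x'$ and $\xi,\xi'$. Its sign
is $\epsilon_{N-1}\epsilon_{N+1}=-1$, and again the four factors have a common sign.

For the consequence, integrate the mixed derivative of $\log e_X$ over the
parallelogram with vertices $s\wedge s'$, $s$, $s\vee s'$, $s'$. It lies in $W$, and its
two edge vectors are nonnegative and have disjoint supports.

\medskip\noindent
{\bf Elementary Inequality 2.} The function $\si_0$ is increasing and concave. For fixed
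$\xi\ge1$, the difference $\si_0(\xi s)-\si_0(s)$ is nonincreasing in $s$ and at most
$\log\xi$. The functions $\log\sinh(s/2)-\si_0(s)$ and $\log s-\si_0(s)$ are
$1/2$-Lipschitz.

Indeed, $\si_0'(s)=1/\sinh s$, and $s/\sinh s$ decreases from $1$. This gives the first
two statements. The first of the last two functions is $\log\cosh(s/2)$. The second has
derivative $1/s-1/\sinh s$, which lies between $0$ and $\min(1/s,s/6)\le1/2$, because
$\sinh s-s\le(s^2/6)\sinh s$.

\end{document}
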